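\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Sym}{\widehat{\operatorname{Sym}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathfrak X}
\newcommand{\K}{\mathfrak K}
\newcommand{\rb}[1]{[\![#1]\!]}

\title{The Normal Form of Curved $L_\infty$ Algebras\\ and $L_\infty$ Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui showed that the geometric deformations of the curved $L_\infty$ algebra of a vector bundle $V\to M$ are the Lie algebroid structures on $V$. We remove the geometric hypothesis, let $V$ be $\mathbb Z$-graded, and replace $T_M$ by any $L_\infty$ algebroid with a chosen summand. Every structure with the standard linear curving on that summand is obtained in exactly one way from an $L_\infty$ algebroid and an unconstrained gauge parameter. Over a manifold, this determines the image of the jet functor on morphisms, and on objects up to isomorphism. We then classify the structures with a nondegenerate admissible pairing, in every worldsheet dimension $n+1\geq2$. They correspond to solutions of a master equation twisted by a closed $(n+2)$-form, which include the twisted Poisson structures and twisted Courant algebroids. Finally, we exhibit a shifted symplectic Lie algebroid that has no finite-rank model with such a pairing.
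\end{abstract}

\section{Introduction}

A linear splitting of a Lie algebra extension $0\to\mathfrak a\to\mathfrak e\to\mathfrak l\to0$ makes $C^*(\mathfrak l)\otimes\mathfrak a$ a curved Lie algebra over the Chevalley--Eilenberg (CE) algebra $C^*(\mathfrak l)$. The curving is a $2$-cochain, and in general no change of splitting removes it. When $\mathfrak a$ is graded, the curving may also contain a $1$-cochain. We call this component the \emph{soldering map}. Along the directions in which it is injective, the rest of the structure can be brought to a normal form.

The basic geometric example is the algebra $\mathfrak h=\Omega_M\otimes\Gamma(T_M)[-1]$ of a smooth manifold $M$, whose soldering map is the identity. A vector bundle $V$ gives an $\mathfrak h$-module $\mathfrak v=\Omega_M\otimes\Gamma(V)$. Cui~\cite[Theorem~2.12]{Cui} proved that the deformations of $\mathfrak h\oplus\mathfrak v$ which keep the subalgebra $\mathfrak h$ and the module $\mathfrak v$ fixed, called \emph{geometric}, correspond to Lie algebroid structures on $V$. The proof begins with a degree count that needs both the geometric hypothesis and the fact that $V$ is ungraded. The graded case and its field theories are left open there.

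In this paper we classify all structures with the given soldering map (see Theorem~\ref{thm:main}). The bundle $V$ may have components of any degree, and no subalgebra or module is assumed to survive. The base may be the CE algebra of any $L_\infty$ algebroid $L=A\oplus B$, also over a dg manifold, with the soldering map prescribed only on $B$. The structures are in bijection with pairs consisting of an $L_\infty$ algebroid on $A\oplus V$ mapping to $L$ and an element of an explicit vector space of gauge parameters. The algebroid is recovered by taking a quotient, without any recursion. Cui's theorem is a case in which the geometric hypothesis forces the gauge parameter to vanish (see Corollary~\ref{cor:geom}).

We then turn to the jet functor from algebroids over $M$ to curved $L_\infty$ algebras. We compute all morphisms between two objects in its image, and give a necessary and sufficient condition for an algebra to be isomorphic to such an object (see Theorem~\ref{thm:image}).

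Finally, we consider admissible pairings, which are the input of Batalin--Vilkovisky (BV) theories. By~\cite[Theorem~4.5]{Cui}, the geometric deformations of the two-dimensional cotangent theory are Poisson sigma models. We classify all pairing-preserving structures in every dimension $n+1\geq2$. Up to a unique gauge parameter, they are the solutions of
\[
\tfrac12\rb{\Theta,\Theta}=\rho_\Theta^*H,\qquad H\in\Omega^{n+2}_M,\quad dH=0
\]
(see Theorem~\ref{thm:pairing}). Geometric deformations only see $H=0$. After adding a fixed acyclic summand, no hypothesis on the soldering map is needed (see Corollary~\ref{cor:stable}).

The closest earlier results are the following. Grady and Gwilliam~\cite{GG} constructed the jet functor. Calaque, Campos and Nuiten~\cite{CCN} proved an equivalence of $\infty$-categories between $L_\infty$ algebroids and curved $L_\infty$ algebras, also relative to a base algebroid. Cattaneo and Jiang~\cite{CJ} work over dg manifolds. They identify curved $L_\infty$ algebras over the de Rham algebra with \emph{transitive} $L_\infty$ algebroids, and show that the jet functor on general algebroids is faithful and detects weak equivalences; see also~\cite{Jiang}. Thus the correspondence up to weak equivalence is known, and we do not claim it. Theorems~\ref{thm:main} and~\ref{thm:image} concern actual structures, morphisms and isomorphism classes, which weak equivalence does not determine. The transitive dictionary is the case $B=0$ of Theorem~\ref{thm:main}. The Fedosov manifolds of Lie pairs~\cite{CL,SX} belong to the case $V=0$.

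On the symplectic side, Pym and Safronov~\cite{PS} classified shifted symplectic algebroids of shift at most two up to quasi-isomorphism, and explained why twisting forms appear. \v Severa~\cite{Sev} passed from twisted Poisson structures to Poisson families with central curvature, which anticipates one direction of Theorem~\ref{thm:pairing} for $n=1$. Twisted master equations in higher degree occur in~\cite{Chatz,IX}. To our knowledge, the classification of algebras with admissible pairings is new. It differs from that of~\cite{PS} even for $n=1$, because a $1$-shifted symplectic Lie algebroid need not have a model with a nondegenerate admissible pairing (see Proposition~\ref{prop:obstruction}).

The tools are classical. The recursion, the use of the Bianchi identity and the idea of central curvature are Fedosov's~\cite{Fed}. The gauge condition is of Kuranishi type; compare the formal Kuranishi theorem of Getzler and Bandiera~\cite{Ban,Get}. Our quotient eliminates contractible pairs, as in the theory of minimal models. The point of the proofs is that the whole Kuranishi obstruction can be evaluated in closed form on this quotient.

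The paper is organized as follows. Section~\ref{sec:main} proves the classification in three steps. Section~\ref{sec:jet} treats morphisms and the jet functor. Section~\ref{sec:bv} treats admissible pairings. Appendix~\ref{app} computes a Poisson bracket used there.

\section{Curved $L_\infty$ structures from graded bundles and their normal form}\label{sec:main}

\subsection{General framework}

Let $R$ be a graded commutative algebra over a field of characteristic zero. A \emph{bundle} is a finitely generated projective graded $R$-module. For $R=C^\infty(M)$ this is a $\mathbb Z$-graded vector bundle of finite total rank. Symmetric algebras are taken over $R$ and completed in each degree, and the subscript $+$ denotes the ideal $\Sym{}^{\geq1}$. All derivations and algebra maps are continuous, and all ideals are closed.

\begin{Definition}
An \emph{$L_\infty$ algebroid} structure on a bundle $L$ is a degree $1$ derivation $d$ of $\Omega=\Sym(L^\vee[-1])$ such that $d^2=0$ and $d\Omega_+\subset\Omega_+$.
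\end{Definition}

For an ungraded vector bundle over a manifold, this is a Lie algebroid~\cite{Vai}.

\begin{Definition}
Let $E$ be a bundle and put $C=\Sym(L^\vee[-1]\oplus E^\vee)$. A \emph{curved $L_\infty$ structure} over $(\Omega,d)$ on $\g=\Omega\otimes E[-1]$ is a degree $1$ derivation $D$ of $C$ that extends $d$ and satisfies $D^2=0$ and $DC_+\subset C_+$. The component $c^\vee\colon E^\vee\to L^\vee[-1]$ of $D$ is dual to a bundle map $c\colon L\to E$, the \emph{soldering map}.

A \emph{morphism} $\g\to\g'$ is an $\Omega$-linear dg algebra map $C'\to C$ sending $C'_+$ into $C_+$. Let $\m\subset C$ be the ideal generated by $E^\vee$. A morphism is \emph{pointed} if it sends $\m'$ into $\m$.
\end{Definition}

The brackets $l_k$ are dual to the components $E^\vee\to\Omega\otimes\operatorname{Sym}^kE^\vee$ of $D$. For $\Omega=\Omega_M$ we recover the curved $L_\infty$ algebras of~\cite{Cui}, and $c$ is the one-form part of $l_0$.

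\subsection{The classification}

Fix decompositions
\[
L=A\oplus B,\qquad E=B\oplus V[1].
\]
Neither $A$ nor $B$ is assumed to be closed under brackets. We name the generators of $C$ and give each an \emph{order}, with $R$ in order zero:
\[
\begin{array}{c|cccc}
\text{generator}&\theta\in B^\vee[-1]&a\in A^\vee[-1]&y\in B^\vee&v\in V^\vee[-1]\\ \hline
\text{order}&2&3&4&4
\end{array}
\]
The ideals $C_{\geq k}$ of elements of order at least $k$ form a complete filtration. Let $(y)$ be the ideal generated by $B^\vee$, and let
\[
O=\Sym\bigl(A^\vee[-1]\oplus V^\vee[-1]\bigr)\subset C.
\]

\begin{Definition}
Let $\mathcal S$ be the set of all curved $L_\infty$ structures on $\Omega\otimes(B[-1]\oplus V)$ for which $c|_B$ is the inclusion $B\subset E$.

Let $\mathcal A$ be the set of pairs $(Q,f)$, where $Q$ is an $L_\infty$ algebroid structure on $A\oplus V$ and $f\colon(\Omega,d)\to(O,Q)$ is an $R$-linear dg algebra map with $f(\Omega_+)\subset O_+$ and $f(a)=a$ for all $a\in A^\vee[-1]$.
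\end{Definition}

Let $\delta$ be the $O$-linear derivation that sends each $y$ to the corresponding $\theta$ and kills $\theta$. Let $\iota$ be the $O$-linear derivation with $\iota(\delta y)=y$ and $\iota y=0$. Then $[\delta,\iota]$ counts the number $N$ of factors $y$ and $\theta$. Put $\kappa=\iota/N$ where $N>0$, and $\kappa=0$ on $O$. This is the operator written $\delta^{-1}$ in~\cite{Cui,Fed}. If $\sigma\colon C\to O$ sets $y=\theta=0$, then
\begin{equation}\label{eq:hodge}
\delta\kappa+\kappa\delta=1-\sigma,\qquad \kappa^2=\kappa\sigma=\sigma\kappa=0,\qquad \kappa\delta\kappa=\kappa,\qquad \kappa C\subset(y).
\end{equation}
The operator $\delta$ lowers the order by $2$, and $\kappa$ raises it by $2$.

Let $\X\cong\Hom_R(E^\vee,C)$ be the graded Lie algebra of derivations of $C$ that vanish on $\Omega$. Write $\X^j_{\geq k}$ for those of degree $j$ that raise the order by at least $k$. We let $\delta,\kappa,\sigma$ act on $\X$ through the values on $E^\vee$. Then $\delta X=[\delta,X]$, because $\delta E^\vee\subset\Omega$, and the identities in~\eqref{eq:hodge} hold on $\X$. The space of \emph{gauge parameters} is
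\[
\K=\kappa\bigl(\X^1_{\geq-1}\bigr)\subset\X^0_{\geq1}.
\]
For $\xi\in\K$ we have $\xi(C)\subset(y)$, and $e^\xi$ converges to a pointed automorphism of the algebra $C$.

By projectivity, $d$ extends to a derivation $\nabla$ of $C$ with $\nabla B^\vee\subset\Omega\otimes B^\vee$ and $\nabla V^\vee[-1]\subset\Omega\otimes V^\vee[-1]$. Fix such a connection. We call $D$ \emph{normal} if $\kappa(D-\delta-\nabla)=0$.

\begin{Theorem}\label{thm:main}
\begin{enumerate}
\item[$(1)$] For every $D\in\mathcal S$, the map $O\to C/(y,Dy)$ is an isomorphism. The induced differential on $O$ and the induced map $\Omega\to O$ form an element of $\mathcal A$, the \emph{reduction} of $D$.
\item[$(2)$] Every $(Q,f)\in\mathcal A$ is the reduction of exactly one normal structure $D_{Q,f}\in\mathcal S$.
\item[$(3)$] The map
\[
\mathcal A\times\K\longrightarrow\mathcal S,\qquad (Q,f,\xi)\longmapsto e^{-\xi}D_{Q,f}\,e^{\xi},
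\]
is a bijection, and the reduction of $e^{-\xi}D_{Q,f}\,e^{\xi}$ is $(Q,f)$.
\end{enumerate}
\end{Theorem}

The proof has three steps.
\begin{enumerate}
\item[(1)] A unique gauge parameter makes $D$ normal (see Proposition~\ref{prop:gauge}).
\item[(2)] The part $\kappa(D^2)=0$ of the $L_\infty$ relations has a unique normal solution for any initial data (see Proposition~\ref{prop:defining}).
\item[(3)] The remaining relations hold exactly when the initial data come from $\mathcal A$ (see Proposition~\ref{prop:consistency}).
\end{enumerate}

\subsection{Step 1: Order analysis}

Call a derivation
\[
D=\delta+\nabla+X,\qquad X\in\X^1_{\geq-1},
\]
a \emph{candidate}. The condition $X(E^\vee)\subset C_{\geq3}$ excludes precisely the components in $R$ and in $B^\vee[-1]$. Hence $\mathcal S$ is the set of candidates with $D^2=0$.

Since $d\Omega_+\subset\Omega_+$, the connection $\nabla$ lowers the order by at most $1$. The same is then true of $D-\delta$, so $\kappa\circ(D-\delta)$ strictly raises the order. A self-map of a complete filtered space will be called \emph{contracting} if it strictly raises the order of differences. Such a map has a unique fixed point, which is the limit of the iterates of any element.

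\begin{Lemma}\label{lem:vanish}
Let $D$ be a candidate, and let $G\in C$ satisfy $\kappa G=0$.
\begin{enumerate}
\item[$(1)$] If $\pi\colon C\to O$ is an $O$-algebra map that kills $(y)$, then $\pi G=\sigma G$.
\item[$(2)$] If $DG=0$ and $\sigma G=0$, then $G=0$. The same holds for $G\in\X$, with $[D,G]$ in place of $DG$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{eq:hodge}, $G=\sigma G+\kappa\delta G$ and $\pi\kappa=0$, which gives (1). In (2) we get $G=-\kappa(D-\delta)G$, respectively $G=-\kappa[D-\delta,G]$. Thus $G$ has arbitrarily high order.
\end{proof}

\begin{Proposition}\label{prop:gauge}
Let $D$ be a candidate. Then $e^\xi De^{-\xi}$ is a candidate for every $\xi\in\K$, and it is normal for exactly one $\xi\in\K$.
\end{Proposition}

\begin{proof}
For $\xi\in\X^0_{\geq1}$ we have
\[
e^\xi De^{-\xi}=\delta+\nabla+X-\delta\xi+P(\xi),\qquad
P(\xi)=[\xi,\nabla+X]+\sum_{j\geq2}\frac1{j!}\operatorname{ad}_\xi^jD.
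\]
Here $\delta\xi\in\X^1_{\geq-1}$ and $P(\xi)\in\X^1_{\geq0}$, which proves the first claim. For $\xi\in\K$ we have $\kappa\delta\xi=\xi$, so normality means
\begin{equation}\label{eq:gauge}
\xi=\kappa\bigl(X+P(\xi)\bigr).
\end{equation}
If $\xi-\xi'$ has order at least $k$, then $P(\xi)-P(\xi')$ has order at least $k-1$. The right-hand side of~\eqref{eq:gauge} is therefore a contracting self-map of $\X^0_{\geq1}$, and its values lie in $\K$.
\end{proof}

\subsection{Step 2: Defining equation}

The \emph{initial data} of a candidate are $\mu=\sigma X$. This is an $R$-linear map $E^\vee\to O_+$ of degree $1$. Since $d^2=0$, the square $D^2$ lies in $\X$.

\begin{Proposition}\label{prop:defining}
For every $R$-linear map $\mu\colon E^\vee\to O_+$ of degree $1$, there is exactly one normal candidate $D_\mu$ with initial data $\mu$ and $\kappa(D_\mu^2)=0$.
\end{Proposition}

\begin{proof}
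We have $D^2=(\delta+\nabla)^2+\delta X+[\nabla,X]+X^2$. If $\kappa X=0$ and $\sigma X=\mu$, then $\kappa\delta X=X-\mu$. In that case $\kappa(D^2)=0$ is equivalent to
\begin{equation}\label{eq:recursion}
X=\mu-\kappa\bigl((\delta+\nabla)^2+[\nabla,X]+X^2\bigr).
\end{equation}
Conversely, \eqref{eq:recursion} implies $\kappa X=0$ and $\sigma X=\mu$. Since $\delta^2=0$, the expression in parentheses has order at least $-3$. It changes by order at least $k-1$ when $X$ changes by order at least $k$. So the right-hand side is a contracting self-map of $\X^1_{\geq-1}$.
\end{proof}

\subsection{Step 3: Consistency equation}

Let $D=D_\mu$. Define an $O$-algebra map $\pi\colon C\to O$, a derivation $Q$ of $O$, and an algebra map $f$ by
\[
\pi(y)=0,\qquad \pi(\delta y)=-\mu(y),\qquad Q=\pi D|_O,\qquad f=\pi|_\Omega.
\]
By~\eqref{eq:recursion}, the values of $X-\mu$ lie in $(y)$. Hence $Dy\equiv\delta y+\mu(y)$ modulo $(y)$, and
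\begin{equation}\label{eq:kernel}
\ker\pi=(y,Dy).
\end{equation}
For the same reason,
\begin{equation}\label{eq:dictionary}
f(\delta y)=-\mu(y),\qquad Qv=(f\otimes1)\nabla v+\mu(v),\qquad Q=fd\ \text{ on }R\oplus A^\vee[-1].
\end{equation}
These formulas determine $(Q,f)$ from $\mu$, and $\mu$ from $(Q,f)$. Moreover, every $(Q,f)\in\mathcal A$ arises from some $\mu$. Indeed, it satisfies the third formula, so $Q$ and $(f\otimes1)\nabla$ obey the same Leibniz rule on $V^\vee[-1]$. The first two formulas then define an $R$-linear map $\mu$ with values in $O_+$.

\begin{Proposition}\label{prop:consistency}
We have $D_\mu^2=0$ if and only if $(Q,f)\in\mathcal A$. In that case $\pi D_\mu=Q\pi$.
\end{Proposition}

\begin{proof}
By construction $QO_+\subset O_+$, $f(\Omega_+)\subset O_+$ and $f(a)=a$. So $(Q,f)\in\mathcal A$ means that $Qf=fd$ and $Q^2=0$.

The map $\Delta=\pi D-Q\pi$ is a derivation along $\pi$. It vanishes on $O$ by the definition of $Q$, and on $(y)$ by~\eqref{eq:kernel}. It is therefore determined by its values on the generators $\delta y$. Since $Dy-\delta y\in O+(y)$, these values can be computed in two ways:
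\begin{equation}\label{eq:twoways}
(fd-Qf)(\delta y)=\Delta(\delta y)=\Delta(Dy)=\pi D^2y.
\end{equation}

If $D^2=0$, then $\Delta=0$ by~\eqref{eq:twoways}. Restriction to $\Omega$ gives $fd=Qf$, and $Q^2\pi=\pi D^2=0$.

Conversely, let $(Q,f)\in\mathcal A$. Again $\Delta=0$ by~\eqref{eq:twoways}, so $\pi D^2=Q^2\pi=0$. Since $\kappa(D^2)=0$, Lemma~\ref{lem:vanish}(1) gives $\sigma(D^2)=0$. Since $[D,D^2]=0$, Lemma~\ref{lem:vanish}(2) gives $D^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:defining} and~\ref{prop:consistency}, with~\eqref{eq:kernel} and~\eqref{eq:dictionary}, prove (1) for normal structures and prove (2). Proposition~\ref{prop:gauge} then gives the bijection in (3).

Let $D=e^{-\xi}D_{Q,f}e^\xi$. The automorphisms $e^{\pm\xi}$ preserve $(y)$ and are the identity modulo $(y)$, so $\pi e^{\pm\xi}=\pi$. The ideal $(y,Dy)$ is the smallest $D$-stable ideal containing $(y)$. It therefore equals $e^{-\xi}\ker\pi=\ker\pi$, and $\pi D=Q\pi$. This proves (1) in general and the last claim of (3).
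\end{proof}

\subsection{Geometric deformations and other special cases}\label{ss:special}

Take $R=C^\infty(M)$, $L=B=T_M$ and $A=0$, so that $\Omega=\Omega_M$ and $\theta^i=dx^i$. For any $Q$ there is exactly one $f$, given by $f(dh)=Qh$. Thus $\mathcal A$ is the set of $L_\infty$ algebroid structures on $V$. We write $D_Q$ for the normal structure and $\g_Q$ for the corresponding algebra.

Let $D^\circ=\delta+\nabla+X^\circ$ be the normal structure with $Q=0$. Define the \emph{weight} by counting factors $v$. By~\eqref{eq:recursion}, $D^\circ$ has form degree $1$ and weight $0$. For torsion-free $\nabla$ it is the split extension $\mathfrak h\oplus\mathfrak v$ of~\cite{Cui} in the $\delta^{-1}$ gauge. The split extensions in other gauges also have form degree $1$ and weight $0$. Their reduction is zero and, by~\eqref{eq:gauge}, their gauge parameter has weight $0$. It is therefore enough to deform $D^\circ$. A structure $D$ is a \emph{geometric deformation} in the sense of~\cite[Definition~2.7]{Cui} if $D-D^\circ$ has only components of positive weight.

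\begin{Corollary}\label{cor:geom}
Let $V$ be a $\mathbb Z$-graded vector bundle. The geometric deformations of $\mathfrak h\oplus\mathfrak v$ correspond bijectively to the pairs $(Q,\xi)$, where $Q$ is an $L_\infty$ algebroid structure on $V$ with zero unary bracket and $\xi\in\K$ has positive weight.

If $V$ is ungraded, then $\xi=0$ and $Q$ is an arbitrary Lie algebroid structure. In this case every $D\in\mathcal S$ is conjugate, by a unique gauge parameter, to a geometric deformation of $D^\circ$.
\end{Corollary}

\begin{proof}
If $X-X^\circ$ has positive weight, then the iteration~\eqref{eq:gauge} started at $0$ stays in positive weight, because $\kappa X^\circ=0$. So $\xi$ has positive weight, the normal form is again geometric, and its initial data $\mu$ have positive weight. Conversely, let $\mu$ and $\xi$ have positive weight. The iteration~\eqref{eq:recursion} started at $X^\circ$ shows that $D_\mu$ is geometric, and then so is $e^{-\xi}D_\mu e^\xi$. By~\eqref{eq:dictionary}, $\mu$ has positive weight exactly when $Qv\in O_+^2$ for all $v$, that is, when the unary bracket vanishes.

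If $V$ is ungraded, this last condition is automatic. The degree of an element of $\X$ is then its form degree plus its weight, so $\K$ has no component of positive weight.
\end{proof}

The ungraded case contains~\cite[Theorem~2.12]{Cui}. The uniqueness in that theorem does not extend to graded bundles.

\begin{Example}
Let $V=V^0\oplus V^{-1}$, with fibre coordinates $v^a$ of degree $1$ and $w^c$ of degree $2$. A nonzero section of $T_M^\vee\otimes\wedge^2(V^0)^\vee\otimes V^{-1}$ gives a gauge parameter $\xi=\xi^c_{iab}\,y^iv^av^b\,\partial/\partial w^c$ of weight $1$. Then $e^{-\xi}D^\circ e^\xi\neq D^\circ$ is a geometric deformation whose algebroid is zero.
\end{Example}

\begin{Example}
Let $L$ be a Lie algebroid and $V=0$. Then $f$ is dual to an embedding $A\to L$ with image $\ker c$, and $Q$ exists exactly when this image is a subalgebroid. So a surjection $c\colon L\to B$ is the soldering map of a structure on $\Omega\otimes B[-1]$ if and only if $(L,\ker c)$ is a Lie pair, and the structure is unique up to gauge. This recovers the Fedosov manifolds of~\cite{SX} and their isomorphisms~\cite{CL}.
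\end{Example}

\begin{Example}
On a complex manifold, take $L=T_M\otimes\mathbb C$, $A=T^{0,1}$, $B=T^{1,0}$, and let $V$ be ungraded. Then $\mathcal A$ consists of the complex Lie algebroid structures on $T^{0,1}\oplus V$ for which the $(0,1)$-part of the anchor is the projection. Holomorphic Lie algebroids give examples.
\end{Example}

\section{Morphisms and the jet functor}\label{sec:jet}

\subsection{Lifting of morphisms}

We return to the general setting. Let $D\in\mathcal S$ have quotient map $\pi\colon(C,D)\to(O,Q)$. Let $(C',D')$ be any curved $L_\infty$ algebra over $\Omega$, with bundle $E'$. For $Z=C$ or $Z=O$, write $\Hom_\Omega(C',Z)$ for the set of dg algebra maps under $\Omega$ that send $C'_+$ into $Z_+$. Put
\[
\K(E')=\kappa\Hom^0_R(E'^\vee,C_+).
\]

\begin{Proposition}\label{prop:lift}
The map $\Phi\mapsto(\pi\Phi,\ \kappa\Phi|_{E'^\vee})$ is a bijection
\[
\Hom_\Omega(C',C)\longrightarrow\Hom_\Omega(C',O)\times\K(E').
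\]
\end{Proposition}

\begin{proof}
An $\Omega$-algebra map $\Phi$ with $\Phi(C'_+)\subset C_+$ is the same as its restriction $\varphi\in\Hom_R^0(E'^\vee,C_+)$. The defect $\Delta=D\Phi-\Phi D'$ is a derivation along $\Phi$ that vanishes on $\Omega$. On $E'^\vee$ it equals $\delta\varphi+P(\varphi)$, where $P(\varphi)=(D-\delta)\varphi-\Phi D'$.

Fix $(\Psi,\lambda)$ in the target. By~\eqref{eq:hodge}, $\varphi=\sigma\varphi+\delta\kappa\varphi+\kappa\delta\varphi$ and $\pi\varphi=\sigma\varphi+\pi\delta\kappa\varphi$. Hence the three conditions $\pi\varphi=\Psi$, $\kappa\varphi=\lambda$ and $\kappa\Delta=0$ on $E'^\vee$ are together equivalent to
\[
\varphi=\Psi|_{E'^\vee}-\pi\delta\lambda+\delta\lambda-\kappa P(\varphi).
\]
If $\varphi$ changes by a map into the ideal $C_{\geq k}$, then so does $\Phi$, and $P(\varphi)$ changes by a map into $C_{\geq k-1}$. So this equation has a unique solution.

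It remains to show that $\Delta=0$ for this solution. We have $\pi\Delta=Q\Psi-\Psi D'=0$, so $\sigma\Delta z=0$ for $z\in E'^\vee$ by Lemma~\ref{lem:vanish}(1). From $D\Delta+\Delta D'=0$ we get
\[
\Delta z=\kappa\delta\Delta z=-\kappa\bigl((D-\delta)\Delta z+\Delta D'z\bigr).
\]
If $\Delta(E'^\vee)\subset C_{\geq k}$, then $\Delta(C')\subset C_{\geq k}$, and this formula gives $\Delta(E'^\vee)\subset C_{\geq k+1}$. Hence $\Delta=0$.
\end{proof}

\subsection{The image of the jet functor}

From now on $R=C^\infty(M)$ and $\Omega=\Omega_M$, as in Section~\ref{ss:special}. A map $O'\to Z$ is \emph{under $M$} if it sends $O'_+$ into $Z_+$ and induces the identity of $C^\infty(M)$ on the quotients. A morphism of algebroids $Q\to Q'$ is a dg algebra map $O'\to O$ under $M$. For non-positively graded bundles these maps are $C^\infty(M)$-linear, and are the usual base-preserving morphisms.

The next lemma is the standard identification of Fedosov's construction with infinite jets~\cite{Fed,GG}.

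\begin{Lemma}\label{lem:jets}
\begin{enumerate}
\item[$(1)$] For $g\in O$ there is a unique $\hat g\in C$ of form degree $0$ with $\sigma\hat g=g$ and $D^\circ\hat g=0$. The map $g\mapsto\hat g$ is an algebra map.
\item[$(2)$] For every $L_\infty$ algebroid structure $Q$ on $V$, we have $D_Q\hat g=\widehat{Qg}$.
\item[$(3)$] Let $Z=(O,Q)$ or $(C,D_Q)$, and let $C'$ be the CE algebra of $\g_{Q'}$. For each dg algebra map $\psi\colon O'\to Z$ under $M$, there is a unique $\Psi\in\Hom_\Omega(C',Z)$ with $\Psi\hat g=\psi g$ for all $g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) In form degree $0$, the conditions $\sigma\hat g=g$ and $\kappa D^\circ\hat g=0$ are equivalent to
\begin{equation}\label{eq:flat}
\hat g=g-\kappa(D^\circ-\delta)\hat g,
\end{equation}
which has a unique solution. The one-form $D^\circ\hat g$ is killed by $\kappa$, $\sigma$ and $D^\circ$, so it vanishes by Lemma~\ref{lem:vanish}. Uniqueness gives multiplicativity.

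Two consequences will be used. First, $D^\circ-\delta$ preserves $(y)$ and $\m$. In a chart, \eqref{eq:flat} therefore gives $\hat x^i\equiv x^i-y^i$ modulo $(y)^2$, and $\hat v\equiv v$ modulo $\m^2$. So the elements $\hat x^i-x^i$ and $\hat v^a$ are free formal generators of $C$ over $\Omega$. Second, by Hadamard's lemma at each point, any algebra map $\chi\colon C^\infty(M)\to Z$ under $M$ obeys Taylor's formula
\[
\chi(h)=\sum_\alpha\frac{\partial^\alpha h}{\alpha!}\,(\chi(x)-x)^\alpha .
\]

(2) Define $\hat Q\in\X$ locally by $\hat Q(\hat x^i-x^i)=\widehat{Qx^i}$ and $\hat Q\hat v^a=\widehat{Qv^a}$. Taylor's formula gives $\hat Q\hat g=\widehat{Qg}$ for all $g$, so $\hat Q$ is globally defined. It has form degree $0$ and values in $\m$. Thus $D^\circ+\hat Q$ is a normal candidate. Its square kills $\Omega$ and every $\hat g$, so it is zero. Its reduction is $Q$, because $\pi\hat g=g$. By Theorem~\ref{thm:main}(2) it equals $D_Q$.

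(3) Locally we must set $\Psi(\hat x^i-x^i)=\psi x^i-x^i$ and $\Psi\hat v^a=\psi v^a$. Taylor's formula gives $\Psi\hat g=\psi g$ for all $g$, so the local maps glue. By (2), $\Psi$ commutes with the differentials.
\end{proof}

The \emph{jet functor} sends $Q$ to $\g_Q$, and a morphism $\psi$ to the map $J\psi$ with $J\psi(\hat g)=\widehat{\psi g}$. This map is pointed and preserves form degree.

For any curved $L_\infty$ algebra over $\Omega_M$ and $z\in E^\vee$, write
\[
Dz\equiv c^\vee z+b^\vee z\pmod{C_+^2},\qquad b^\vee z\in E^\vee .
\]
We call $(E,b)$ the \emph{tangent complex}, and call the algebra \emph{acyclic} if this complex is. Let $\mathfrak t$ be the algebra $\g_Q$ of the tangent algebroid. It is acyclic, because $b\colon T_M[1]\to T_M$ is the identity up to sign.

\begin{Theorem}\label{thm:image}
Let $Q$ and $Q'$ be $L_\infty$ algebroids over $M$, and let $\g$ be any curved $L_\infty$ algebra over $\Omega_M$.
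\begin{enumerate}
\item[$(1)$] There is a bijection $\Hom(\g_Q,\g_{Q'})\cong\Hom(Q,Q')\times\K(E')$, under which $J\psi$ corresponds to $(\psi,0)$.
\item[$(2)$] The algebra $\g$ has a pointed isomorphism to some $\g_Q$ if and only if $c$ is fibrewise injective. The algebroid $Q$ is then unique up to isomorphism.
\item[$(3)$] The algebra $\g$ is isomorphic to some $\g_Q$ if and only if $c+b\gamma$ is fibrewise injective for some bundle map $\gamma\colon T_M\to E^{-1}$.
\item[$(4)$] The algebra $\g\oplus\mathfrak t$ always has a pointed isomorphism to some $\g_Q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (1) combines Proposition~\ref{prop:lift} with Lemma~\ref{lem:jets}(3) for $Z=O$. The second component of $J\psi$ vanishes because $\kappa$ kills form degree $0$.

If $c$ is injective, choose a complement $V[1]$ to its image. Then $D\in\mathcal S$, and Theorem~\ref{thm:main} gives a pointed isomorphism to some $\g_Q$. This also proves (4), since the soldering map of $\g\oplus\mathfrak t$ is $(c,\mathrm{id})$.

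Now let $\Phi\colon C'\to C$ be any isomorphism. Modulo $C_+^2$ we have $\Phi z\equiv\alpha z+\beta z$, where $\alpha\colon E'^\vee\to E^\vee$ is invertible and $\beta\colon E'^\vee\to\Omega^1_M$. The linear part of $D\Phi=\Phi D'$ reads
\begin{equation}\label{eq:linear}
b^\vee\alpha=\alpha b'^\vee,\qquad c'^\vee=\bigl(c^\vee-\beta\alpha^{-1}b^\vee\bigr)\alpha .
\end{equation}
This proves necessity in (3). It also proves necessity in (2), where $\beta=0$. For sufficiency in (3), conjugate $D$ by the automorphism $z\mapsto z+\beta z$. For a suitable $\beta$ the new soldering map is $c+b\gamma$, and (2) applies.

Finally, let $\Phi$ be a pointed isomorphism between $\g_Q$ and $\g_{Q'}$. By~\eqref{eq:linear}, $\alpha$ maps $\ker c'^\vee=V'^\vee[-1]$ onto $\ker c^\vee=V^\vee[-1]$. The morphism $\psi(g)=\pi\Phi\hat g$ satisfies $\psi v\equiv\alpha v$ modulo $O_+^2$. It is an isomorphism on the associated graded algebras, and hence an isomorphism.
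\end{proof}

For ordinary Lie algebroids, $\K(E')\cong\Gamma\bigl(\Sym{}^{\geq1}(T_M^\vee)\otimes V'\bigr)$. So the jet functor is not full, and part (1) lists the morphisms that it misses.

\section{$L_\infty$ algebras in twisted field theories}\label{sec:bv}

\subsection{Admissible pairings and the flux}

Fix $n\geq1$. Let $\omega$ be a nondegenerate graded skew-symmetric pairing on $E$ that pairs $E^j$ with $E^{-n-j}$. Its inverse defines an $\Omega_M$-bilinear Poisson bracket $\{-,-\}$ of degree $-n$ on $C$, with centre $\Omega_M$. Our convention is that $\{F,-\}$ is a derivation of degree $|F|-n$ and
\[
\{F,G\}=-(-1)^{(|F|-n)(|G|-n)}\{G,F\}.
\]
The pairing is \emph{admissible} for $D$ if $D$ is a derivation of this bracket. This is the CE form of the invariance of $\omega$ under all $l_k$. Such an algebra defines a classical BV theory over $\Omega_M$ on every closed oriented manifold of dimension $n+1$~\cite[Proposition~4.2]{Cui}.

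By the formal Poincar\'e lemma, an element of $\X$ that is a derivation of the bracket equals $\{F,-\}$ for a unique $F\in\m$. Choose a connection $\nabla$ preserving $\omega$. Then $\nabla^2=\{r,-\}$ with $r\in\Omega^2_M\otimes\operatorname{Sym}^2E^\vee$ and $\nabla r=0$. The degree $1$ derivations that extend $d$ and preserve the bracket are the operators $D=\nabla+\{F,-\}$, with $F\in\m$ of degree $n+1$. The Jacobi identity gives
\begin{equation}\label{eq:curvature}
D^2=\{K,-\},\qquad DK=0,\qquad\text{where}\quad K=r+\nabla F+\tfrac12\{F,F\}.
\end{equation}
So $D^2=0$ exactly when $K$ is a form $H\in\Omega_M^{n+2}$, and then $dH=0$. We call $H$ the \emph{flux} of $D$. Reducing~\eqref{eq:curvature} modulo $\m$ shows that $H=\frac12\{F_1,F_1\}$, where $F_1$ is the part of $F$ linear in $E^\vee$. Thus $H$ depends only on $l_0$ and $\omega$.

\subsection{Twisted Hamiltonians}

Suppose that $c$ is injective. Choosing a complement to its image in $E^0$, and the dual splitting of $E^{-n}$, we get
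\[
E=T_M\oplus U\oplus T_M^\vee[n].
\]
Here $U$ is a $\mathbb Z$-graded bundle with a nondegenerate pairing, orthogonal to the other two summands. Write $y^i$, $u$, $p_i$ for the corresponding generators, with $\{p_i,-\}=\partial/\partial y^i$. Then $O=\Sym(U^\vee\oplus T_M[-n])$. Let $\mathcal S_\omega\subset\mathcal S$ be the set of structures for which $\omega$ is admissible.

Take $\nabla$ to be the sum of a torsion-free connection on $T_M$, a pairing-preserving connection on $U$, and the dual connection on $T_M^\vee[n]$. Let $r_U$ be the part of $r$ quadratic in $u$. The algebra $O$ carries the Rothstein bracket~\cite{Roth,Roy} of degree $-n$. On functions $h$, generators $u,u'$ and $p_X=X^ip_i$, its nonzero values are
\begin{equation}\label{eq:rothstein}
\begin{gathered}
\rb{p_X,h}=-Xh,\qquad \rb{p_X,u}=-\nabla_Xu,\qquad \rb{u,u'}=\{u,u'\},\\
\rb{p_X,p_Y}=-p_{[X,Y]}+r_U(X,Y).
\end{gathered}
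\end{equation}
For $\Theta\in O$ of degree $n+1$, let $\rho_\Theta^*\colon\Omega_M\to O$ be the $C^\infty(M)$-algebra map with $\rho^*_\Theta(dh)=\rb{\Theta,h}$.

\begin{Definition}
A \emph{twisted Hamiltonian} is a pair $(\Theta,H)$, where $\Theta\in O_+^2$ has degree $n+1$ and $H\in\Omega^{n+2}_M$ is closed, such that
\begin{equation}\label{eq:master}
\tfrac12\rb{\Theta,\Theta}=\rho_\Theta^*H.
\end{equation}
We denote the set of twisted Hamiltonians by $\mathcal T$.
\end{Definition}

All orders are now even, and $\{-,-\}$ lowers the order by $8$. We have $\delta=\{\tau,-\}$ for $\tau=\theta^ip_i$, with $\nabla\tau=0$ and $\{\tau,\tau\}=0$. Let $\mathfrak H$ be the degree $n+1$ part of $\m\cap C_{\geq8}$. The candidates preserving the bracket are the operators $D_S$ for $S\in\mathfrak H$, where
\[
D_S=\delta+\nabla+\{S,-\},\qquad K(S)=r+\delta S+\nabla S+\tfrac12\{S,S\}.
\]
Put $\K_\omega=\kappa\mathfrak H\subset\m^2\cap C_{\geq10}$. For $\eta\in\K_\omega$, the automorphism $e^{\{\eta,-\}}$ is pointed and preserves the bracket.

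\begin{Theorem}\label{thm:pairing}
For each $(\Theta,H)\in\mathcal T$ there is exactly one $S=S(\Theta,H)\in\mathfrak H$ with $\kappa S=0$, $\sigma S=\Theta$ and $K(S)=H$. The map
\[
\mathcal T\times\K_\omega\longrightarrow\mathcal S_\omega,\qquad
(\Theta,H,\eta)\longmapsto e^{-\{\eta,-\}}D_{S(\Theta,H)}\,e^{\{\eta,-\}},
\]
is a bijection, and the structure associated with $(\Theta,H,\eta)$ has flux $H$.
\end{Theorem}

\begin{proof}
\emph{Step 1.} Let $D=D_S\in\mathcal S_\omega$, $\eta\in\K_\omega$ and $\xi=\{\eta,-\}$. Then $[\xi,D]=-\{D\eta,-\}$, and $D\eta\in\mathfrak H$ because $\eta\in\m^2$. Hence $e^\xi De^{-\xi}=D_{S'}$ with
\[
S'=S-\sum_{j\geq1}\frac1{j!}\,\xi^{j-1}D\eta=:S-\delta\eta+P(\eta)\in\mathfrak H .
\]
The map $P$ does not lower the order of differences. So the condition $\kappa S'=0$, which reads $\eta=\kappa(S+P(\eta))$, has exactly one solution in $\K_\omega$.

Conjugation preserves the flux. Indeed, if $D_{S_t}=e^{t\xi}De^{-t\xi}$, then $\dot S_t=-D_{S_t}\eta$, and $\frac{d}{dt}K(S_t)=D_{S_t}\dot S_t=0$. It remains to classify the $S\in\mathfrak H$ for which $\kappa S=0$ and $K(S)$ is a closed form.

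\emph{Step 2.} The space $\sigma\mathfrak H$ is the degree $n+1$ part of $O_+^2$. Fix any $\Theta$ in it and any closed $H\in\Omega_M^{n+2}$. The conditions $\kappa S=0$, $\sigma S=\Theta$ and $\kappa(K(S)-H)=0$ are together equivalent to
\begin{equation}\label{eq:hamrec}
S=\Theta-\kappa\bigl(r-H+\nabla S+\tfrac12\{S,S\}\bigr).
\end{equation}
The form $H$ has order $2n+4\geq6$. So the right-hand side is a contracting self-map of $\mathfrak H$, and there is a unique solution $S$. By~\eqref{eq:curvature}, $D_S(K(S)-H)=0$. Lemma~\ref{lem:vanish} now shows that, for any $O$-algebra map $\pi\colon C\to O$ killing $(y)$,
\begin{equation}\label{eq:criterion}
K(S)=H\iff\pi K(S)=\pi H.
\end{equation}

Let $S^\circ$ be the solution for $\Theta=H=0$. It lies in $(y)$ and has form degree $1$. Then $K(S^\circ)$ has form degree $2$, so $K(S^\circ)=0$ by~\eqref{eq:criterion} with $\pi=\sigma$. As in Lemma~\ref{lem:jets}(1), each $g\in O$ has a unique extension $\tilde g$ of form degree $0$ with $\sigma\tilde g=g$ and $D_{S^\circ}\tilde g=0$. In Appendix~\ref{app} we check that
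\begin{equation}\label{eq:app}
\tilde x^i\equiv x^i-y^i\pmod{(y)^2},\qquad \sigma\{\tilde g,\tilde g'\}=\rb{g,g'}.
\end{equation}

\emph{Step 3.} Since $\{y^i,y^j\}=0$, we have $\{(y),(y)\}\subset(y)$. With~\eqref{eq:app}, this gives $\rb{\Theta,x^i}=-\{\Theta,y^i\}$. Choose $\pi$ with $\pi|_\Omega=\rho_\Theta^*$. Then $\pi\{\tau+\Theta,y^i\}=0$, and so $\pi$ kills $\{\tau+\Theta,(y)\}$.

Consider any $S=\Theta+S_1\in\mathfrak H$ with $S_1\in(y)$. Since $\delta\Theta=0$,
\[
K(S)=r+\nabla\Theta+\tfrac12\{\Theta,\Theta\}+\nabla S_1+\{\tau+\Theta,S_1\}+\tfrac12\{S_1,S_1\}.
\]
The last three terms are killed by $\pi$. Thus $\pi K(S)$ does not depend on $S_1$, and we may compute it with $S=S^\circ+\tilde\Theta$. For this choice,
\[
K(S)=K(S^\circ)+D_{S^\circ}\tilde\Theta+\tfrac12\{\tilde\Theta,\tilde\Theta\}=\tfrac12\{\tilde\Theta,\tilde\Theta\}.
\]
Since $\pi=\sigma$ in form degree $0$, we obtain for every $S_1$
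\begin{equation}\label{eq:obstruction}
\pi K(S)=\pi(r+\nabla\Theta)+\tfrac12\{\Theta,\Theta\}=\tfrac12\rb{\Theta,\Theta}.
\end{equation}
This applies to the solution of~\eqref{eq:hamrec}, so~\eqref{eq:criterion} becomes~\eqref{eq:master}. Together with Step 1, this proves the theorem.
\end{proof}

\begin{Corollary}\label{cor:stable}
For each $n\geq1$ there is an acyclic algebra $\mathfrak t_n$, with nondegenerate admissible pairing and zero flux, that has the following property. Let $\g$ be any curved $L_\infty$ algebra over $\Omega_M$ with a nondegenerate admissible pairing of the same degree. Then $\g\oplus\mathfrak t_n$ has a pointed, bracket-preserving isomorphism to the algebra of a twisted Hamiltonian $(\Theta,H)$, where $H$ is the flux of $\g$.
\end{Corollary}

\begin{proof}
Take $U=T_M[1]\oplus T_M^\vee[n-1]$ with the induced connection and generators $w^i$, $q_i$. Put $\Theta_0=w^ip_i$. Then $\nabla\Theta_0=0$, $\{\Theta_0,\Theta_0\}=0$ and $\pi\theta^i=-w^i$. By~\eqref{eq:obstruction}, $\rb{\Theta_0,\Theta_0}$ is a multiple of $\mathsf R_{ijk}{}^l\,w^iw^jw^kq_l$, where $\mathsf R$ is the curvature of $T_M$. This vanishes by the first Bianchi identity.

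Let $\mathfrak t_n$ be the algebra of $(\Theta_0,0)$. By~\eqref{eq:hamrec}, $S-\Theta_0$ has order at least $10$. So $b^\vee=\{\Theta_0,-\}$, which sends $y^i\mapsto w^i$ and $q_i\mapsto\pm p_i$ and is acyclic. The soldering map of $\g\oplus\mathfrak t_n$ is injective, and the flux is additive. Theorem~\ref{thm:pairing} now applies.
\end{proof}

\subsection{Twisted Poisson manifolds and Courant algebroids}

\begin{Example}
Let $n=1$ and $U=0$. This is the space $\mathfrak h\oplus\mathfrak h^\vee[-1]$ of the two-dimensional cotangent theory. Here $\Theta$ is a bivector field, and~\eqref{eq:rothstein} is the Schouten bracket up to sign. Equation~\eqref{eq:master} defines the twisted Poisson structures of~\cite{KS,SW}, up to the sign convention for $H$. So these are, up to gauge, all the pairing-preserving deformations with the given soldering map.
\end{Example}

\begin{Example}
Let $n=2$ and $U=W[1]$, where $W$ is a pseudo-Euclidean vector bundle. Through derived brackets~\cite{Roy}, the solutions of~\eqref{eq:master} are the $H$-twisted Courant algebroid structures on $W$ of~\cite{HS}.
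\end{Example}

\begin{Example}
Let $n\geq2$ and $U=0$. These are the shifted cotangent bundles proposed at the end of~\cite[Section~4]{Cui}. The algebra $O$ vanishes in degree $n+1$, so $\Theta=0$. Hence $\mathcal T$ is the space of closed $(n+2)$-forms on $M$.
\end{Example}

A geometric deformation leaves $l_0$ unchanged, so its flux is $\frac12\{\tau,\tau\}=0$. This explains why only untwisted Poisson structures occur in~\cite[Theorem~4.5]{Cui}. A pairing-preserving homotopy is a structure over $\Omega_{[0,1]\times M}$, and its flux is a closed form on $[0,1]\times M$ by~\eqref{eq:curvature}. Hence $[H]\in H^{n+2}(M;\mathbb R)$ is invariant under such homotopies. Every class occurs, because $(0,H)\in\mathcal T$. A structure with $[H]\neq0$ is therefore not homotopic, with its pairing, to any geometric deformation.

Each twisted Hamiltonian thus gives a BV theory of AKSZ form over $\Omega_M$. We do not compare it here with the BV action of the twisted Poisson sigma model constructed in~\cite{IS}.

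\subsection{A symplectic algebroid without an admissible model}

By~\cite{CCN}, every $L_\infty$ algebroid is modelled by a curved $L_\infty$ algebra. We show that the analogue with nondegenerate pairings fails.

A \emph{symplectic complex} is a bounded complex $(E,b)$ of real vector bundles with a graded skew-symmetric pairing $\omega$ of $E^k$ with $E^{-1-k}$, such that
\begin{equation}\label{eq:invariant}
\omega(bx,x')+(-1)^{|x|}\omega(x,bx')=0
\end{equation}
and $\omega$ is nondegenerate on the cohomology of each fibre. It is \emph{strict} if $\omega$ is nondegenerate on $E$. An \emph{equivalence} is a chain map that induces a pairing-preserving isomorphism on the cohomology of each fibre.

For $n=1$, the tangent complex of an algebra with nondegenerate admissible pairing is strict. On the other hand, Dirac structures in exact Courant algebroids are $1$-shifted symplectic Lie algebroids~\cite{PS}. The Cartan--Dirac structure on $M=SU(2)$ has tangent complex
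\begin{equation}\label{eq:cartan}
E^{-1}=E^0=M\times\mathfrak{su}(2),\qquad b=\operatorname{Ad}_g-1,\qquad \omega(x,e)=\tfrac12\bigl((\operatorname{Ad}_g+1)x,\,e\bigr),
\end{equation}
where $x\in E^{-1}$, $e\in E^0$, and $(-,-)$ is an invariant inner product. A symplectic weak equivalence over $M$ induces an equivalence of tangent complexes. The next result therefore excludes every finite-rank model with a nondegenerate admissible pairing.

\begin{Proposition}\label{prop:obstruction}
No chain of equivalences connects~\eqref{eq:cartan} to a strict symplectic complex.
\end{Proposition}

The invariant in the proof is the odd signature of a Poincar\'e complex, in the form given by Higson and Roe~\cite{HR}. Witt-type obstructions to Darboux forms also appear in~\cite{BG}.

\begin{proof}
Let $E$ be a symplectic complex over $M=S^3$, and choose metrics on the bundles $E^k$. For odd $k$ put $\epsilon_k=(-1)^{(k+1)/2}$. Let $s$ be the odd self-adjoint operator with $\langle sx,e\rangle=\epsilon_k\,\omega(x,e)$ for $x\in E^k$, $k$ odd. Since $\epsilon_{-2-k}=\epsilon_k$ and $\epsilon_{-k}=-\epsilon_k$, equation~\eqref{eq:invariant} gives $sb+b^*s=0$.

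By nondegeneracy, $s\colon(E,b)\to(E,-b^*)$ is a fibrewise quasi-isomorphism. Its cone is acyclic, so the sum of the cone differential and its adjoint,
\[
\begin{pmatrix}b+b^*&s\\ s&b+b^*\end{pmatrix},
\]
is invertible. Hence both operators $t_\pm=b+b^*\pm s\colon E^{\rm odd}\to E^{\rm even}$ are invertible. Real vector bundles on $S^3$ are trivial, so we may define
\[
\nu(E)=\int_{S^3}\operatorname{tr}\bigl((t^{-1}dt)^3\bigr),\qquad t=t_-^{-1}t_+ .
\]
This integral is a homotopy invariant of $t$ and is additive under products and direct sums. In particular, $\nu$ does not depend on the trivialization or the metrics, and it is constant along paths of symplectic complexes.

If $E$ is acyclic, we scale $\omega$ to zero and get $t=1$. If $E$ is strict, we scale $b$ to zero and get $t=-1$. In both cases $\nu(E)=0$.

The mapping cylinder of an equivalence $E\to E'$ splits both as $E\oplus N$ and as $E'\oplus N'$, with $N$ and $N'$ acyclic. The pairings $\omega\oplus0$ and $\omega'\oplus0$ on it agree on fibrewise cohomology. The segment between them thus consists of symplectic complexes, and $\nu(E)=\nu(E')$.

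For~\eqref{eq:cartan}, use the metric $\frac12(-,-)$. On $E^{-1}$ we get $s=\operatorname{Ad}_g+1$, $t_+=2\operatorname{Ad}_g$ and $t_-=-2$. So $t=-\operatorname{Ad}_g$. The integrand is a nonzero multiple of the Cartan $3$-form of the Killing form, which is a volume form on $SU(2)$. Hence $\nu\neq0$.
\end{proof}

\appendix
\section{The Rothstein bracket from flat sections}\label{app}

We prove~\eqref{eq:app}. Write $r_U=\frac12\theta^i\theta^jr_{ij}$. The elements $r-r_U$, $\nabla S^\circ$ and $\{S^\circ,S^\circ\}$ lie in $(y)$, and $\kappa$ maps $(y)$ into $(y)^2$. So~\eqref{eq:hamrec} gives
\[
S^\circ\equiv-\kappa r_U=-\tfrac12\,y^i\theta^jr_{ij}\pmod{(y)^2}.
\]
The operator $\nabla+\{S^\circ,-\}$ preserves $(y)$. The analogue of~\eqref{eq:flat} therefore gives $\tilde g\equiv g-\kappa(\nabla g+\{S^\circ,g\})$ modulo $(y)^2$. Modulo $(y)$ we have $\{S^\circ,u\}\equiv0$ and $\{S^\circ,p_k\}=-\partial S^\circ/\partial y^k\equiv\frac12\theta^jr_{kj}$. Hence, modulo $(y)^2$,
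\[
\tilde h\equiv h-y^j\partial_jh,\qquad
\tilde u\equiv u-y^j\nabla_ju,\qquad
\tilde p_k\equiv p_k-y^j\bigl(\nabla_jp_k+\tfrac12r_{kj}\bigr).
\]
Terms in $(y)^2$ do not contribute to $\sigma\{-,-\}$. We find
\begin{gather*}
\sigma\{\tilde h,\tilde h'\}=\sigma\{\tilde h,\tilde u\}=0,\qquad
\sigma\{\tilde u,\tilde u'\}=\{u,u'\},\\
\sigma\{\tilde p_k,\tilde h\}=-\partial_kh,\qquad
\sigma\{\tilde p_k,\tilde u\}=-\nabla_ku,\\
\sigma\{\tilde p_k,\tilde p_l\}=\nabla_lp_k-\nabla_kp_l+r_{kl}=r_{kl},
\end{gather*}
where the last equality uses that $\nabla$ is torsion-free. Since $g\mapsto\tilde g$ is a continuous algebra map, $\sigma\{\tilde g,\tilde g'\}$ is a continuous biderivation of $O$. It agrees with~\eqref{eq:rothstein} on generators, and hence everywhere.

\end{document}
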